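\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{The minimum size of vertex-pancyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph is vertex-pancyclic if each of its vertices lies on a cycle of every length from $3$ to $n$. In 1997, Broersma showed that for $n\ge 7$ the least number of edges in such a graph is more than $3n/2$ and at most $5n/3$. We close this gap up to an additive constant, by proving that every vertex-pancyclic graph has at least $5n/3-12$ edges. We also disprove a conjecture of Zhao and Yang that every edge-pancyclic graph has at least $2n-o(n)$ edges.
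\end{abstract}

\section{Introduction}
\subsection{Problem and motivation}

A basic extremal question about cycles is how sparse a graph can be when it must contain cycles of prescribed lengths. Bondy \cite{Bo} raised this question for pancyclic graphs, which are the $n$-vertex graphs containing a cycle of every length from $3$ to $n$. Such graphs can be very sparse: the minimum is $n+(1+o(1))\log_2 n$ edges (see, e.g., \cite{AK}).

The answer changes when the cycles have to pass through every part of the graph. Erd\H{o}s asked for the minimum size of a connected graph in which every edge lies in a triangle, and a result of Catlin, Grossman, Hobbs and Lai \cite{CGHL} gives the sharp bound for any one cycle length. Recently, Zhan \cite{Z} solved both the edge version and the vertex version for one cycle length and any prescribed connectivity.

Less is known when all lengths are required at once. An $n$-vertex graph is \textbf{vertex-pancyclic} if each vertex lies on a cycle of every length from $3$ to $n$. Let $g(n)$ be the minimum number of edges in such a graph. Broersma \cite{Br} proved in 1997 that
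\begin{equation}\label{broersma}
\frac{3n}{2}<g(n)\le \frac{5n}{3}\qquad\text{for } n\ge 7.
\end{equation}
To our knowledge, neither coefficient has been improved since. Zhao and Yang \cite{ZY} noted that there is not even an accepted conjecture for $g(n)$.

\textbf{Edge-pancyclic} graphs are defined in the same way, with edges in place of vertices. Li, Liu and Zhan \cite{LLZ} asked for their minimum size $f(n)$. The wheel gives $f(n)\le 2n-2$ for $n\ge4$, and they proved that
\begin{equation}\label{llz}
f(n)\le 2n-k \qquad\text{when } n=6k^2-5k \text{ and } k\ge 3.
\end{equation}
Zhao and Yang \cite{ZY} showed that $f(n)\ge 7n/4$ for $n\ge 8$, and that $f(n)\le 2n-\frac{n}{200\ln n}$ for infinitely many $n$. They conjectured that $f(n)\ge 2n-o(n)$.

\subsection{Main results}

Our main theorem determines $g(n)$ up to an additive constant.

\begin{theorem}\label{main}
Every vertex-pancyclic graph on $n$ vertices has at least $5n/3-12$ edges. Hence, by \eqref{broersma}, $g(n)=5n/3-O(1)$.
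\end{theorem}

It helps to keep a graph of density $5/3$ in mind. Take disjoint triangles $a_ib_ic_i$ for $i\in\mathbb{Z}_t$, where $t\ge3$, and add the edges $a_ia_{i+1}$ and $c_ib_{i+1}$. This is a band of alternating triangles and quadrilaterals, and the boundaries of runs of consecutive faces give cycles of all lengths through each vertex.

Triangles and $4$-cycles alone do not force this density. A ring of copies of $K_4$ minus an edge is a cubic Hamiltonian graph in which every vertex lies on cycles of both lengths. Longer cycles are needed to rule out such examples, and our proof uses cycles of unbounded length.

Our second result is much easier. It disproves the conjecture of Zhao and Yang.

\begin{theorem}\label{edge}
The limit $\lim_{n\to\infty} f(n)/n$ exists and is at most $2-\frac1{374}$.
\end{theorem}

We write $K_4^-$ for $K_4$ minus an edge. Its two nonadjacent vertices are its \emph{tips}, and the other two are its \emph{middles}. We prove Theorem \ref{edge} in Section \ref{sec2}. In Section \ref{sec3}, we shrink a vertex-pancyclic graph by replacing parts that have at most three neighbors by virtual edges. In Section \ref{sec4}, we prove Theorem \ref{main} by discharging on what remains. Section \ref{sec5} lists some open questions.

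\section{Edge-pancyclic graphs}\label{sec2}

\begin{lemma}\label{subadd}
For all $n_1,n_2\ge 4$, we have $f(n_1+n_2)\le f(n_1)+f(n_2)+16$.
\end{lemma}

\begin{proof}
For $i=1,2$, let $G_i$ be edge-pancyclic with $n_i$ vertices and $f(n_i)<2n_i$ edges. Choose a vertex $v_i$ of degree at most $3$, and let $A_i$ be its closed neighborhood. Take the disjoint union of $G_1$ and $G_2$, and add the at most $16$ edges between $A_1$ and $A_2$.

Every $u\in A_i$ is incident with an edge inside $A_i$, and this edge lies on cycles of all lengths in $G_i$. So for each $1\le j\le n_i$, there is a $j$-vertex path in $G_i$ from $u$ to a vertex of $A_i$. Joining two such paths gives a cycle of any length through a given new edge.

Now let $e$ be an old edge, say in $G_1$, and let $n_1<\ell\le n_1+n_2$. A Hamilton cycle of $G_1$ through $e$ has an edge at $v_1$ other than $e$. Replace that edge by a detour along an $(\ell-n_1)$-vertex path of $G_2$ with ends in $A_2$. This gives an $\ell$-cycle through $e$.
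\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{edge}}]
By Lemma \ref{subadd}, $f(n)+16$ is subadditive. Fekete's lemma shows that $f(n)/n$ converges to $\inf_{n\ge4}(f(n)+16)/n$. Taking $k=32$ and $n=5984$ in \eqref{llz} bounds this by $2-16/5984=2-1/374$.
\end{proof}

\section{Reduction tools for proving Theorem \ref{main}}\label{sec3}

Fix a vertex-pancyclic graph $G$. For $X\subseteq V(G)$, define the even integer
\[
\omega(X)=6\cdot(\text{number of edges of $G$ meeting } X)-10|X|.
\]
Our goal is to show that $\omega(V(G))\ge -72$.

\subsection{The core}

\begin{definition}
A \textbf{reduction} consists of a partition of $V(G)$ into a \textbf{core} $U$ and \textbf{pieces}, with no edge between different pieces, and a multigraph $G^*$ obtained from $G[U]$ by adding \textbf{virtual} edges. The neighbors in $U$ of a piece are its \textbf{attachments}. Each virtual edge is owned by one piece and joins two of its attachments. The \textbf{surplus} $\sigma(X)$ of a piece $X$ is $\omega(X)$ minus $6$ for each virtual edge it owns. A \textbf{ghost cycle} is a cycle of length $2$ or $3$ in $G^*$ containing a virtual edge. We require the following.
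\begin{itemize}
\item[(R1)] Every vertex of $U$ lies in a triangle of $G[U]$, and no triangle of $G$ has exactly two vertices in $U$.
\item[(R2)] Every virtual edge lies on a ghost cycle.
\item[(R3)] Every piece $X$ is assigned one of three kinds. Pieces of the last two kinds own no virtual edge and have exactly two attachments, which are adjacent in $G^*$.
\begin{itemize}
\item \textbf{Heavy:} all attachments lie on one ghost cycle, and $\sigma(X)\ge0$. If $\sigma(X)=0$, then $|X|=3$ or two attachments are joined by parallel edges.
\item \textbf{Long:} no $4$-cycle of $G$ meets both $X$ and $U$. Either $\sigma(X)\ge4$, or $X$ is a $K_4^-$ joined to $U$ by one edge at each tip (so $\sigma(X)=2$).
\item \textbf{Stiff:} exactly two edges leave $X$, and $\sigma(X)=4$. There is $v\in X$ such that every path of $G$ between the attachments that passes through $v$ misses at most one vertex of $X$.
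\end{itemize}
\end{itemize}
\end{definition}

Taking $U=V(G)$ gives a reduction. Fix a reduction with $|U|$ as small as possible. We have
\begin{equation}\label{total}
\omega(V(G))=6e(G^*)-10|U|+\sum_X\sigma(X).
\end{equation}
By (R1), $e(G^*)\ge|U|$, so we are done if $|U|\le18$. \emph{From now on we assume that $|U|\ge19$.}

Adjacency, paths and distances refer to $G^*$, and edges, paths and cycles of $G$ are called \emph{real}. Two vertices are \emph{near} if they are equal or adjacent. For $Y\subseteq U$, let $\partial Y$ be the set of vertices of $U\setminus Y$ with a neighbor in $Y$. We call $\partial Y$ \emph{tight} if it lies on a path of $G^*-Y$ with at most three vertices.

The attachments of any piece are pairwise adjacent. So the core vertices of a real path, taken in order, form a path in $G^*$. We use this without further comment. Since $G$ is Hamiltonian, it also gives the following.

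\begin{lemma}\label{cuts}
For nonempty $S\subseteq U$, the number of components of $G^*-S$ plus the number of pieces with all attachments in $S$ is at most $|S|$. In particular, $G^*$ is $2$-connected, and $|\partial Y|\ge2$ whenever $1\le|Y|\le17$.
\end{lemma}

We next split $G^*$ into classes of triangles. The same splitting and edge count appear in \cite[Lemma 5]{Z}.

\begin{definition}
Consider the equivalence relation on the triangles of $G[U]$ generated by sharing an edge. A \textbf{cell} is the union of one class, together with the virtual edges parallel to its edges. The other edges of $G^*$ are \textbf{links}. A \textbf{joint} is a vertex in at least two cells. It is \textbf{ordinary} if it lies in exactly two cells and has no link. A vertex of a cell is a \textbf{terminal} if it is a joint or has a link, and is \textbf{inner} otherwise. A cell has \textbf{type} $(h,j)$ if it has $j$ joints, and $h$ ends of links at its other vertices.
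\end{definition}

If $u$ has exactly one link, we write $u'$ for the other end of that link. If $u$ is not a joint, we write $K_u$ for its cell. By (R1), a real triangle that contains an edge of a cell lies in that cell.

For a cell $K$, put $\gamma(K)=10v(K)-6e(K)$. Adding its triangles one at a time shows that $K$ has at least $2v(K)-3$ real edges. So $\gamma(K)\le6$ apart from three cases, in each of which $K$ has no virtual edge:
\begin{itemize}
\item $\gamma=12$, and $K$ has three vertices (a \emph{triangle cell});
\item $\gamma=10$, and $K$ is a $K_4^-$ (a \emph{diamond});
\item $\gamma=8$, and $K$ has five vertices and seven edges.
\end{itemize}

If two attachments of a piece are joined by a cell edge, choose one such cell and say that the piece \emph{sits on} it. Let $\beta(K)$ be the total surplus of the pieces sitting on $K$. A \emph{simple triangle} is a triangle cell on which no stiff piece sits. A \emph{simple diamond} is a diamond with $\beta=0$. Every other cell has $\gamma-\beta\le8$.

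\subsection{Consequences of minimality}

For $Y\subseteq U$, let $\hat Y$ be the union of $Y$ and all pieces with an attachment in $Y$. Put
\[
\omega^*(Y)=6\cdot(\text{number of edges of $G^*$ meeting } Y)-10|Y|,
\]
and let $\hat\omega(Y)$ be $\omega^*(Y)$ plus the surpluses of those pieces.

Call $Y$ \emph{removable} if every cell meeting $Y$ has at most one vertex outside $Y$, and any such vertex lies in a cell disjoint from $Y$. Each set to which we apply the next lemma is a union of cells, possibly with one joint omitted, and is removable.

\begin{lemma}\label{move}
No removable set $Y$ with $1\le|Y|\le17$ satisfies any of the following.
\begin{itemize}
\item[(a)] $\partial Y$ is tight and $\hat\omega(Y)\ge8$.
\item[(b)] $\partial Y$ consists of two adjacent vertices and $\hat\omega(Y)\ge6$.
\item[(c)] $\partial Y$ is tight, $|Y|=3$, $\omega^*(Y)=6$, and no ghost cycle meets $Y$.
\item[(d)] $\partial Y$ consists of two adjacent vertices, no ghost cycle meets $Y$, and $\hat Y$ qualifies as a long or stiff piece for the core $U\setminus Y$.
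\end{itemize}
\end{lemma}

\begin{proof}
We build a reduction with core $U\setminus Y$ in which $\hat Y$ is a piece. Its attachments are the vertices of $\partial Y$, and (R1) holds because $Y$ is removable. In case (d) there is nothing more to check.

In the other cases, take a shortest path $P$ of $G^*-Y$ containing $\partial Y$, and add a virtual edge between its ends. This creates a ghost cycle $Q$. Let $\hat Y$ own the new edge and all surviving virtual edges of the pieces it absorbs. Then $\sigma(\hat Y)=\hat\omega(Y)-6$.

We declare $\hat Y$ heavy. Its surplus is positive in case (a), and $Q$ is a pair of parallel edges in case (b). In case (c), every absorbed piece has positive surplus, so $\sigma(\hat Y)=0$ only if $\hat Y=Y$.

Finally, if an old ghost cycle meets $Y$, then its surviving vertices lie on $Q$. Any surviving edge of it is therefore on $Q$ or parallel to an edge of $Q$. So (R2) and (R3) still hold, contrary to the minimality of $|U|$.
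\end{proof}

\subsection{Short cycles in the core}

A \emph{witness} is a $4$-cycle of $G[U]$ or a ghost cycle.

\begin{lemma}\label{witness}
Every $v\in U$ lies on a witness, unless it is an attachment of a stiff piece that sits on a cell.
\end{lemma}

\begin{proof}
We may assume that $v$ lies on no ghost cycle and is not one of the exceptions. Then $v$ is not an attachment of a heavy piece.

Suppose first that $v$ is an attachment of a stiff piece $X$, and let $y$ be the other attachment. Then $vy$ is a real link. A real cycle of length $|X|+3$ through the special vertex of $X$ contains a $v$--$y$ path of length $2$ or $3$ avoiding $X$. The length is $3$, since $vy$ is a link. So $vy$ lies on a real $4$-cycle $Q$ avoiding $X$. If $Q$ met another stiff piece, that piece would also have attachments $v$ and $y$, contrary to Lemma \ref{cuts}. If instead $v$ is an attachment of no stiff piece, let $Q$ be any real $4$-cycle through $v$.

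No long piece meets $Q$, so both neighbors of $v$ on $Q$ are in $U$. If the fourth vertex were in a piece, these two neighbors would be adjacent. The edge between them would be virtual by (R1), putting $v$ on a ghost cycle. So $Q$ lies in $G[U]$.
\end{proof}

No witness uses two edges of the same triangle cell, since the cell would then contain another edge. This gives the following.

\begin{corollary}\label{tri}
Let $u$ be a vertex of a simple triangle $T$ that is not a joint. Then $u$ lies on a witness, and every such witness uses a link at $u$. If $u$ has only one link, then $u'$ is near a vertex outside $T$ that is adjacent to another vertex of $T$.
\end{corollary}

\begin{lemma}\label{dia}
Let $K$ be a simple diamond.
\begin{itemize}
\item[(a)] If its tips are not joined by a link, then no inner vertex of $K$ is an attachment.
\item[(b)] If $K$ has exactly two terminals, then they are the tips, and they are joined by a path of length at most $3$ that uses no edge of $K$.
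\end{itemize}
\end{lemma}

\begin{proof}
A long or stiff piece attached at an inner vertex would sit on $K$. A ghost cycle through an inner vertex would lie within the vertex set of $K$, and so would use a link between the tips. This proves (a).

For (b), we may assume that the tips are not joined by a link. By Lemma \ref{cuts}, the terminals are not the two middles. Suppose they are a tip and a middle. A real $5$-cycle through the other tip then contains all of $K$, and its fifth vertex forms a triangle with the terminals, which is impossible. So the terminals are the tips, and a real $5$-cycle through a middle gives the required path.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Give a cell of type $(h,j)$ the charge $3h+5j-\gamma+\beta$. Give a joint that lies in $r$ cells and has $\ell$ links the charge $3\ell+5(r-2)$. By \eqref{total}, these charges, together with the surpluses of the pieces that sit on no cell, add up to $\omega(V(G))$. We will show that this sum is nonnegative.

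\subsection{Cells with few terminals}

Let $K^+$ denote the union of a cell $K$ and the pieces sitting on it.

\begin{lemma}\label{rigid}
Let $K$ be a cell with exactly two terminals and $\gamma-\beta=8$, such that no ghost cycle has two vertices in $K$. Then $K^+$ has a vertex $v$, not a terminal, such that every real path between the terminals through $v$ misses at most two vertices of $K^+$. It misses at most one unless $K$ is a diamond.
\end{lemma}

\begin{proof}
Suppose $K$ has five vertices, so that $K^+=K$. If all three inner vertices were adjacent to both terminals, they would span at most one edge, and deleting the terminals would leave three components. So we can let $v$ be an inner vertex that is not adjacent to both terminals.

Otherwise, exactly one piece sits on $K$. If $K$ is a triangle cell, this piece is stiff by Corollary \ref{tri}, and we let $v$ be its special vertex. If $K$ is a diamond, the piece is a $K_4^-$, and we let $v$ be a middle of it. By Lemma \ref{cuts}, the attachments are not both terminals. So the path contains at least three vertices of $K$, and it misses at most one vertex of the piece.
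\end{proof}

\begin{lemma}\label{few}
Cells of types $(2,0)$, $(1,1)$ and $(0,2)$ have $\gamma-\beta$ at most $6$, $8$ and $10$ respectively. No simple triangle has type $(3,0)$.
\end{lemma}

\begin{proof}
A simple triangle of type $(3,0)$ has one link at each vertex. By Corollary \ref{tri}, each of the three outer ends is near another one, so the boundary is tight. If two outer ends coincide, Lemma \ref{move}(b) applies. If not, no ghost cycle meets the triangle, and Lemma \ref{move}(c) applies.

A cell with $h+j=2$ is not a simple triangle, by Corollary \ref{tri}. This settles type $(0,2)$.

Let $K$ be a simple diamond of type $(1,1)$ with joint $z$, and put $Y=K-z$. By Lemma \ref{dia}(b), $\partial Y$ is tight and no ghost cycle meets $Y$. This contradicts Lemma \ref{move}(c).

Now let $K$ have type $(2,0)$ and $\gamma-\beta\ge8$. By Lemma \ref{cuts}, its links start at distinct terminals and end at distinct vertices $x,y$ outside $K$. So no ghost cycle meets $K$. Every piece attached to $K$ either sits on $K$ or is attached at the ends of one of the two links. We show that $x$ and $y$ are adjacent.

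\medskip
\noindent\emph{\textbf{Case 1: $K$ is a simple diamond.}} This follows from Lemma \ref{dia}(b).

\medskip
\noindent\emph{\textbf{Case 2: $\gamma-\beta=8$, and every path in Lemma \ref{rigid} misses at most one vertex.}} A real cycle of length $|K^+|+1$ through $v$ has at most two vertices outside $K^+$. These must be $x$ and $y$.

\medskip
\noindent\emph{\textbf{Case 3: $\gamma-\beta=8$, and some such path misses two vertices.}} Then $K$ is a diamond. Its piece is attached at a terminal and at an inner vertex $w$ adjacent to both terminals. Let $m$ be the other inner vertex. A real $5$-cycle through $m$ is too short to meet the piece, so it consists of $m$, the terminals, $x$ and $y$. Thus $x$ and $y$ are adjacent. Also, $w$ and $m$ are both adjacent to both terminals, so the terminals are nonadjacent by Lemma \ref{cuts}.

\medskip
By Lemma \ref{move}(b), we now have $12-\gamma+\beta\le\hat\omega(K)\le4$. In Case 1, $\hat K$ is $K$ with at most one long $K_4^-$ attached along a link, so it is long. In the other cases $\hat K=K^+$, which is stiff in Case 2 and long in Case 3. This contradicts Lemma \ref{move}(d).
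\end{proof}

A \emph{leaf} is a simple triangle of type $(2,1)$ whose joint is ordinary. The other cell at this joint is its \emph{partner}. Two leaves that are partners of each other form a \emph{bowtie}.

\begin{lemma}\label{leaf}\leavevmode
\begin{itemize}
\item[(a)] A partner of type $(1,1)$ has $\gamma-\beta\le6$, and a partner of type $(0,2)$ has $\gamma-\beta\le8$.
\item[(b)] No simple triangle of type $(1,2)$ is the partner of two leaves.
\item[(c)] The triangles of a bowtie can be labeled $zab$ and $zcd$ so that $a'=c'$ and $b'=d'$. These two vertices are distinct and lie outside the bowtie. We call them its \textbf{ports}. No ghost cycle meets the bowtie.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose a leaf $zab$ with joint $z$ has a partner $K$ violating the statement. Let $s$ be the outer end of the link of $K$, or the second joint of $K$, according to the type. Put $Y=(\{a,b\}\cup K)\setminus\{s\}$. By Lemma \ref{cuts}, $s\notin\{a,b\}$, so $\partial Y=\{a',b',s\}$. By Corollary \ref{tri}, each of $a',b'$ is near the other or near $s$.

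We claim that $s$ is near $a'$ or $b'$. For type $(0,2)$, this follows from Lemma \ref{dia}(b). For type $(1,1)$, a ghost cycle with two vertices in $K$ would force $s\in\{a,b\}$, so Lemma \ref{rigid} applies. A real cycle of length $|K^+|+1$ through $v$ has at most three vertices outside $K^+$. These include $a$ or $b$, and $s$, which proves the claim.

So $\partial Y$ is tight. Since $\hat\omega(Y)\ge8$, this contradicts Lemma \ref{move}(a).

(b) Suppose $z_1z_2w$ is the partner of the leaves $z_1ab$ and $z_2cd$, and let $Y$ be the set of these seven vertices. By Lemma \ref{cuts}, at most one link has both ends in $Y$. So $\omega^*(Y)\ge8$, and it suffices to show that $\partial Y$ is tight.

If there is such a link, then three links leave $Y$, and by Corollary \ref{tri} each outer end is near another. Suppose there is none. A witness through $z_1$ uses one edge from each triangle at $z_1$, so we may assume that $a'=w'$. Similarly $c'=w'$. By Corollary \ref{tri}, both $b'$ and $d'$ are near $w'$.

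(c) Let $Y$ be the bowtie, with triangles $zab$ and $zcd$. If $ac$ were a link, Corollary \ref{tri} would give $b'=d'$ and $|\partial Y|\le1$. So all four links leave $Y$, and $\omega^*(Y)=10$. A witness through $z$ lets us assume that $a'=c'$. If $b'\ne d'$, then Corollary \ref{tri} shows that both are near $a'$, contrary to Lemma \ref{move}(a). The remaining statements follow at once.
\end{proof}

\subsection{Bowties and diamonds}

Bowties have charge at least $-2$, and simple diamonds of type $(3,0)$ have charge $-1$. We now look for nearby vertices that can pay for them.

\begin{definition}
A cell is \textbf{weak} if it is a simple triangle of type $(4,0)$ or $(2,1)$, a simple diamond of type $(3,0)$, or a simple diamond of type $(2,1)$ whose joint is ordinary. A vertex is \textbf{good} if it is a joint or its cell is not weak, and \textbf{bad} otherwise.
\end{definition}

The next lemma is immediate from Corollary \ref{tri} and Lemmas \ref{cuts} and \ref{dia}.

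\begin{lemma}\label{double}
A bad vertex $x$ with at least two links has exactly two, and one of the following holds.
\begin{itemize}
\item $K_x$ is a simple triangle whose other two vertices have one link each.
\item $K_x$ is a simple diamond with tip $x$ and inner middles. The other tip has exactly one link or is an ordinary joint. A path of length at most $3$ using no edge of $K_x$ joins the tips.
\end{itemize}
\end{lemma}

\begin{definition}
A \textbf{tripod} is a union $Z$ of cells, sharing no vertex with other cells, for which $\partial Z=\{x,y,s\}$ satisfies the following. The vertices $x$ and $y$ are adjacent, each is joined to $Z$ by exactly one link, and $s$ is near neither of them. The tripod is \textbf{narrow} if $|Z|\le8$, $\omega^*(Z)\ge8$, each vertex of $Z$ has at most one neighbor outside $Z$, and $y$ and $s$ have a common neighbor outside $Z$.
\end{definition}

\begin{lemma}\label{narrow}
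Let $Z$ be a narrow tripod in which $x$ and $y$ are both bad. Then $xy$ is a link, $K_y$ is a triangle cell, and $s$ is good and has a link to $K_y$.
\end{lemma}

\begin{proof}
Let $w$ be a common neighbor of $y$ and $s$ outside $Z$. Note that $w\ne x$. Suppose first that $xy$ lies in a cell $K$. Then $K$ is weak and $s\notin K$.

If $K$ is a diamond, then by Lemma \ref{dia}(b) it has a third terminal, and this must be $w$. If $K$ is a triangle cell of type $(2,1)$, then $w$ is its joint. In these cases, either $\partial(Z\cup K)=\{s\}$, or $w$ is a joint and Lemma \ref{move}(b) applies to $Z\cup(K-w)$. Both are impossible.

So $K=xyr$ has type $(4,0)$. Put $Y=Z\cup K$, so that $\omega^*(Y)\ge8$. If $r$ has one link, let $o$ be the outer end of the remaining link of $K$. Then $r'$ is near $o$ by Corollary \ref{tri}, and either $s=r'$ or $s$ is adjacent to $o$. If $r$ has two links, one of them ends at $s$. A witness through $r$ cannot enter $Z$, so it uses both of these links. Either way $\partial Y$ is tight, contrary to Lemma \ref{move}(a).

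Thus $xy$ is a link, Lemma \ref{double} applies to $y$, and $w\in K_y$. If $K_y$ were a diamond, $s$ would be its other tip, and $\partial(Z\cup K_y)=\{x\}$. So $K_y=ywr$ with $w'=s$. By Corollary \ref{tri}, $r'$ is near some $z\in\{x,s\}$.

Put $Y=Z\cup K_y$. Each vertex of $Y$ has at most one neighbor outside $Y$, and each of $x,s$ has at least two links into $Y$. Suppose $z$ is bad. By Lemma \ref{double}, $K_z$ is a triangle $zr'u$ in which $u$ has one link. By Corollary \ref{tri}, $u'$ is near a vertex of $Y$ whose only neighbor outside $Y$ is $z$ or $r'$. So $u'\in Y$, which forces $u\in\{x,s\}$. This is impossible, as $u$ has only one link. Hence $z$ is good, and $z=s$.
\end{proof}

\begin{lemma}\label{bowtie}
Let $Y$ be a bowtie with a bad port $u_1$. Then $K_{u_1}$ is a triangle cell. If no piece is attached to $Y$, then the other port $u_2$ is good, and $Y\cup K_{u_1}$ is a narrow tripod with $s=u_2$.
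\end{lemma}

\begin{proof}
If $K_{u_1}$ were a diamond, the path in Lemma \ref{double} would cross $Y$ and end at $u_2$. But $u_2$ has two links, so it cannot be the other tip. Write $K_{u_1}=u_1vw$ and $Z=Y\cup K_{u_1}$. Then $\omega^*(Z)=10$, and $v'$ is near $w'$ by Corollary \ref{tri}.

Suppose no piece is attached to $Y$. A real $8$-cycle through the joint of $Y$ cannot stay within $Y\cup\{u_1,u_2\}$. It crosses $Y$ between the ports using at least four edges, so the ports are at distance at most $4$ in $G^*-Y$. We may therefore assume that $v'$ and $u_2$ are at distance at most $2$ in $G^*-Z$. Since $\partial Z$ is not tight, $Z$ is a narrow tripod with $(x,y,s)=(w',v',u_2)$.

If $u_2$ were bad, its cell would be a triangle with one vertex linked to $v'$. By Corollary \ref{tri}, the link of the third vertex would end near $v'$. Then Lemma \ref{move}(a) would apply to $Z\cup K_{u_2}$.
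\end{proof}

Call a simple diamond $D$ of type $(3,0)$ \emph{needy} if every piece with exactly two attachments, one of them in $D$, has surplus $0$. Only heavy pieces can be attached to a needy diamond.

\begin{lemma}\label{class}
Every needy diamond $D$ satisfies one of the following.
\begin{itemize}
\item[(A)] $D$ has three terminals, and two of its links end at the same good vertex.
\item[(B)] $D$ is a narrow tripod.
\item[(C)] $D$ is a tripod, $x$ and $y$ are linked to tips $p$ and $q$ respectively, $p\neq q$, and $q$ has no other link.
\item[(D)] $D$ is a tripod, $x$ and $y$ are linked to the middles, and $xy$ is a cell edge that lies on a real $4$-cycle avoiding $D$.
\end{itemize}
In (C) and (D), no ghost cycle meets $D$, and so no piece is attached to $D$.
\end{lemma}

\begin{proof}
All three links leave $D$, by Lemma \ref{cuts}. As $\omega^*(D)=8$, the set $\partial D$ is not tight.

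\medskip
\noindent\emph{\textbf{Case 1: $D$ has two terminals.}} By Lemma \ref{dia}(b), they are the tips. One tip $q$ has a link to $y$, the other tip $p$ has links to $x$ and $s$, and $x$ is near $y$. A ghost cycle meeting $D$ would use both links at $p$ and make $\partial D$ tight, so there is none. If $x=y$, a real $6$-cycle through a middle uses $ps$ and $qx$, and again makes $\partial D$ tight. So (C) holds.

\medskip
\noindent\emph{\textbf{Case 2: $D$ has three terminals and meets a ghost cycle.}} Then two adjacent terminals $u_1,u_2$ are linked to the same vertex $z$. Let $ts$ be the third link, with $t\in D$. The distance from $s$ to $z$ in $G^*-D$ is at least $3$. Every piece attached to $D$ has all its attachments in $\{u_1,u_2,z\}$.

Suppose one of $u_1,u_2$ is a tip, and take a real $5$-cycle through the other tip. If it uses $ts$, then $s$ and $z$ are at distance at most $2$. If not, it contains all of $D$, and its fifth vertex forms a triangle with $u_1u_2$. Both are impossible.

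So $u_1,u_2$ are the middles. Let $v$ be the inner tip. By Lemma \ref{cuts} applied to $\{u_1,u_2,z\}$, at most one piece is attached to $D$. This piece has surplus $0$ and no parallel edges among its attachments, so it has three vertices. A real cycle through $v$ that avoids $ts$ and has length more than $4$ also avoids $t$, so its length is at most $7$. Hence a real $8$-cycle through $v$ uses $ts$, and it contains an $s$--$z$ path through $v$ of length at least $5$. So the distance from $s$ to $z$ in $G^*-D$ is exactly $3$.

Suppose $z$ is bad. If $K_z$ is a diamond, then $s$ is its other tip by Lemma \ref{double}, and $\partial(D\cup K_z)$ is empty. If $K_z$ is a triangle, then the outer ends of its other two links are near each other by Corollary \ref{tri}, and $s$ is near one of them. Then Lemma \ref{move}(a) applies to $D\cup K_z$. So $z$ is good, and (A) holds.

\medskip
\noindent\emph{\textbf{Case 3: $D$ has three terminals and meets no ghost cycle.}} Let $v$ be the inner vertex. If two links had the same outer end, they would start at the tips. A real $6$-cycle through $v$ would then make $\partial D$ tight. So the three outer ends are distinct.

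A real $5$-cycle through $v$ shows that two neighbors of $v$ are linked to vertices $x,y$ that are joined by a real edge. So $D$ is a tripod. If these two neighbors are the tips, then (C) holds.

Suppose $x$ is linked to a tip and $y$ to a middle. A real $5$-cycle through the other tip must use the link to $s$. Since $s$ is near neither $x$ nor $y$, this cycle has only two vertices in $D$, and it gives a common neighbor of $s$ and $y$. So (B) holds.

Finally, suppose $x$ and $y$ are linked to the middles. A real $6$-cycle through $v$ cannot use the link to $s$, so $xy$ lies in a real triangle and is a cell edge. Consider a real $7$-cycle through $v$. If it uses the link to $s$, then (B) holds, possibly after exchanging $x$ and $y$. Otherwise (D) holds.
\end{proof}

\begin{lemma}\label{good}
In cases (C) and (D), at least one of $x,y$ is good. In case (C), the link $qy$ lies on no witness.
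\end{lemma}

\begin{proof}
A witness using $qy$ would be a $4$-cycle $yqmw$ with $m$ a middle. Then $w$ would be either $s$ or a second neighbor of $y$ in $D$, and both are impossible. Now suppose that $x$ and $y$ are bad.

\medskip
\noindent\emph{\textbf{Case 1: $xy$ lies in a diamond $K$.}} By Lemma \ref{dia}(b), $K$ has a third terminal $t$, and $x,y$ have no further links. Also $s\notin K$, and $t$ is the only vertex of $K$ that can be an attachment. If $t$ is a joint, put $Y=D\cup(K-t)$, so that $\omega^*(Y)=8$ and $\partial Y=\{s,t\}$.

In (C), a real $5$-cycle through the inner vertex of $K$ has at most two vertices outside $K$, one of which is a tip of $D$. The other must be $s$, so $s$ is adjacent to $t$. Then either $\partial(D\cup K)=\{s\}$, or $t$ is a joint and $\partial Y$ is tight. Both are impossible.

In (D), take a real $8$-cycle through the inner tip of $D$. A cycle inside $D\cup K$ through both tips of $D$ has length $4$, so our cycle leaves $D\cup K$. It runs from $s$ through $D\cup K$ to $t$ using at least six edges, so it returns using at most two. If $t$ is a joint, then $\partial Y$ is tight. Otherwise $\partial(D\cup K)$ consists of the adjacent vertices $s$ and $t'$, and $\omega^*(D\cup K)=4$. Then Lemma \ref{move}(b) applies if a piece is attached at $t$, and if not, $D\cup K$ is long and Lemma \ref{move}(d) applies.

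\medskip
\noindent\emph{\textbf{Case 2: $xy$ lies in a triangle cell $K=xyr$.}} In (D), one of $x,y$, say $x$, has no second link. Every piece attached at $x$ is then long. So the real $4$-cycle through $xy$ uses $xr$. Its fourth vertex forms a new triangle on $ry$, which is impossible.

In (C), $y$ has a second link $yo$ by Corollary \ref{tri}, so $x$ and $r$ have one link each. A witness through $x$ must be $xpsr$, so $r'=s$. A witness through $y$ uses $yo$ and an edge of $K$, which forces $o$ to be near $s$. Now Lemma \ref{move}(a) applies to $D\cup K$.

\medskip
\noindent\emph{\textbf{Case 3: $xy$ is a link.}} We are in (C), and Lemma \ref{double} applies to both $x$ and $y$. We first show that some $w\in K_x$ adjacent to $x$ has a neighbor $u\in K_y-y$ outside $K_x$.

If $K_y$ is a triangle, a witness through $y$ has the form $yxwu$. Here $w\ne p$, since $s$ is not near $y$. If $K_y$ is a diamond, let $u$ be its other tip. We have $u\ne s$, as otherwise $\partial(D\cup K_y)=\{x\}$. We also have $u\notin K_x$, as otherwise $\partial(D\cup K_x\cup K_y)=\{s\}$. So the path in Lemma \ref{double} has the form $yxwu$ with $w\in K_x$.

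Since $w$ is a terminal adjacent to $x$, the cell $K_x$ is a triangle, and $w'=u$. If $K_y$ were a diamond, the link $wu$ would lie on no witness, contrary to Corollary \ref{tri}. So $K_y=yur$. By Corollary \ref{tri}, $r'$ is near $q$, $x$ or $w$, so it is the third vertex of $K_x$. But then $\partial(D\cup K_x\cup K_y)=\{s\}$.
\end{proof}

\subsection{Discharging}

We move charge by the following rules.
\begin{enumerate}
\item A joint that is not ordinary gives $1$ to each of its cells.
\item A leaf that is not in a bowtie receives $1$ from its partner.
\item Consider a piece with positive surplus and two attachments that sits on no cell. If it is attached to a bowtie, it gives $2$ to the bowtie. Otherwise, it gives $1$ to each simple diamond of type $(3,0)$ to which it is attached.
\item Each needy diamond makes one claim, and each bowtie with no attached piece makes two, as described below.
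\end{enumerate}

In Rule 3, a piece attached to a bowtie has a port as its other attachment. A port lies in no other bowtie, and by Lemma \ref{bowtie} in no simple diamond of type $(3,0)$. So every bowtie with an attached piece gains at least $2$, from $\beta$ or from Rule 3. Every simple diamond of type $(3,0)$ that is not needy gains at least $1$.

The \emph{claimants} are the diamonds and bowties of Rule 4, where a bowtie with a bad port is replaced by its tripod from Lemma \ref{bowtie}. They are pairwise disjoint. A \emph{claim} is made on the outer end of a link leaving a claimant, always at a good vertex $z$, and different claims use different link ends. It is paid with $1$ by $z$ if $z$ is a joint, and by $K_z$ otherwise.

A diamond in case (A) makes a \emph{port claim} at the common end of its two links. A bowtie makes a port claim at each good port. Each of the remaining claims belongs to a tripod, and is placed by the first applicable rule below.
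\begin{itemize}
\item If $x$ or $y$ is a joint, claim there.
\item If $xy$ is a cell edge, make an \emph{edge claim} at $y$.
\item If $x$ or $y$ is good, make a \emph{link claim} there.
\item Otherwise, make a \emph{far claim} at $s$.
\end{itemize}
Lemmas \ref{narrow} and \ref{good} show that the chosen vertex is always good.

Every claim paid by a cell $K$ has a \emph{companion}, which is another link end at a vertex of $K$ that is not a joint. For a port claim, it is the second link from the claimant. For an edge claim, it is the link from the claimant to $x$. For a link claim, it is the link $xy$. For a far claim, it is the link from $s$ to $K_y$.

In particular, a cell with $h\le1$ pays no claim. Nor does a cell of type $(2,0)$, since this would produce a cut vertex.

\begin{lemma}\label{cap}
Let $K$ be a simple triangle of type $(5,0)$ or $(3,1)$, a simple diamond of type $(4,0)$, or a cell of type $(3,0)$ with $\gamma-\beta=8$. Then $K$ pays at most $h-2$ claims.
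\end{lemma}

\begin{proof}
Call one of the $h$ link ends of $K$ \emph{free} if it carries no claim. The companion of an edge claim is free. So is the companion of a far claim, because the triangle $K_y$ in Lemma \ref{narrow} belongs to no claimant: its vertex $y$ is linked to $x$, which has two links and so is not in a bowtie. The companion of a port claim is free unless it carries a far claim.

Suppose the companion of a link claim at $z$ is not free. The other end of this link has at least two links, and lies in a claimant that the link leaves. The only such vertices are the tips $p$ of diamonds in case (C) that have two terminals. Such a diamond uses the link $pz$ only for a link claim, so we can pass to that claim and repeat.

This produces diamonds $D_1,D_2,\dots$ in which each $p_i$ is linked to $z$, and $q_i$ is linked to $p_{i+1}$. If a diamond were repeated, $z$ would be a cut vertex. So the process stops at a link claim at $z$ whose companion is free. Thus every vertex of $K$ with a port, link or far claim has a free link end.

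Suppose now that $K$ pays at least $h-1\ge2$ claims. Then there is exactly one free link end $\phi$, say at $z$. All port, link and far claims are at $z$. There is at most one edge claim, since its companion must be $\phi$. Not all link ends of $K$ are at $z$, by Lemma \ref{cuts} and Corollary \ref{tri}. So there is an edge claim, made by a claimant $Z$ at a neighbor $z_2$ of $z$, and every other link end of $K$ is at $z$.

The other claims are link claims, since a port or far claim would give a second free link end. One of them, made by a claimant $Z_2$, has companion $\phi$. So the link of $\phi$ starts at a vertex of $Z$ with two links. Hence $Z$ is a diamond in case (C), whose tip $p$ is linked to $z$ and to $Z_2$.

By Lemma \ref{good}, the only link at $z_2$ lies on no witness, so $K$ is not a simple triangle. Therefore $K$ has just the two adjacent terminals $z$ and $z_2$, and by Lemma \ref{dia}(b) it is not a simple diamond. So $K$ has type $(3,0)$. But then $K\cup Z\cup Z_2$ has at most $17$ vertices and at most one neighbor, contrary to Lemma \ref{cuts}.
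\end{proof}

\begin{proof}[\textbf{Completing the proof of Theorem \ref{main}}]
We check that all final charges are nonnegative, counting the two cells of a bowtie together. No piece gives away more than its surplus. An ordinary joint pays nothing, and any other joint pays at most $r+\ell\le3\ell+5(r-2)$.

A cell with $h+j\le1$ spans $U$, so its charge is at least $20$, and it pays nothing. A cell with $h+j=2$ pays no claim. Its charge is nonnegative by Lemma \ref{few}, and is at least $2$ if it is a partner, by Lemma \ref{leaf}(a).

Weak cells pay no claims. A weak triangle of type $(4,0)$ has charge at least $0$. A weak diamond of type $(2,1)$ has charge $1$ and pays at most $1$. Every other weak cell has charge at least $-1$, and the rules make up this deficit.

A simple triangle of type $(1,2)$ has charge at least $1$. It pays no claim, and it pays at most one leaf by Lemma \ref{leaf}(b).

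Every remaining cell has $h+j\ge3$. After Rules 1 and 2, its charge is at least
\[
\kappa=3h+4j-\gamma+\beta,
\]
plus $2$ for each joint that is not ordinary. It pays at most $h$ claims. We have $\kappa\ge h$ for a simple triangle with $h+2j\ge6$, for a simple diamond with $h+2j\ge5$, and for any other cell with $h+2j\ge4$ or $\gamma-\beta\le6$. A simple diamond of type $(2,1)$ whose joint is not ordinary has charge $2=h$. Since no simple triangle has type $(3,0)$, this leaves only the cells of Lemma \ref{cap}. They have $\kappa\ge h-2$, which is enough.

So $\omega(V(G))\ge0$ when $|U|\ge19$. In all cases $6e(G)-10n\ge-72$, as required.
\end{proof}

\section{Concluding remarks}\label{sec5}

\begin{itemize}
\item We have not determined $g(n)$ exactly. The constant $12$ comes only from the crude estimate for cores with at most $18$ vertices, and we expect that $g(n)=\lfloor5n/3\rfloor$ for all large $n$.
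\item By Theorem \ref{edge} and \cite{ZY}, the limit of $f(n)/n$ lies between $7/4$ and $2-1/374$. Its value remains open. The proof in Section \ref{sec2} turns any single edge-pancyclic graph with $n$ vertices and $m$ edges into the upper bound $(m+16)/n$.
\item Zhao and Yang \cite{ZY} also conjectured a stronger statement: for $k\ge4$ and large $n$, at least $(2-\frac{1}{2k-4})n$ edges are needed if every edge lies on a Hamilton cycle and on cycles of all lengths from $3$ to $k$. Theorem \ref{edge} shows that this fails for every $k\ge190$. It would be interesting to find the least $k$ for which it fails.
\end{itemize}

\end{document}
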